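\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\ro}{r_{\mathrm{odd}}}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}

\begin{document}

\title{The odd-Ramsey numbers of Hamilton cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-coloured graph is even-chromatic if all of its colour classes have even size. The odd-Ramsey number $\ro(n,H)$ is the least number of colours in an edge-colouring of $K_n$ with no even-chromatic copy of $H$.

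We determine the odd-Ramsey number of the Hamilton cycle exactly: for all sufficiently large even $n$,
\[
\ro(n,C_n)=\min_{t\ge 0}\left(2^t-1+\left\lceil\frac{n-1}{2^t}\right\rceil\right).
\]
In particular, $\ro(n,C_n)/\sqrt n$ does not converge. We then show that Hamilton paths need far more colours: for odd $n$ we have $\ro(n,P_n)=\Omega(n/\log\log n)$, which answers a question of Das and Wu up to the factor $\log\log n$. Finally, we consider cycles that miss a few vertices. Missing one vertex raises the order of growth to $n^{2/3}$, and linear growth sets in when $(\log n)^{1+o(1)}$ vertices are missed.
\end{abstract}

\section{Introduction}

\subsection{From generalised Ramsey numbers to parity conditions}

Many questions in Ramsey theory ask how few colours suffice to colour the edges of $K_n$ while avoiding some pattern on the copies of a graph $H$. The classical problem forbids monochromatic copies, and the generalisation studied by Erd\H{o}s and Gy\'arf\'as \cite{EG} forbids copies with few colours. This paper concerns a parity version. The \emph{odd-Ramsey number} $\ro(n,H)$ is the least $r$ for which $E(K_n)$ has an $r$-colouring such that each copy of $H$ meets some colour class in an odd number of edges. One colour suffices when $e(H)$ is odd, so we only consider graphs with an even number of edges.

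The parameter comes from Alon's work \cite{Alon} on graph-codes, which are families of graphs on $[n]$ in which no two members differ by a copy of $H$. Alon \cite{Alon} and Versteegen \cite{Ver} showed that, for fixed $H$, the largest density of a linear code of this kind is polynomially related to $1/\ro(n,H)$.

\subsection{Recent progress on the odd-Ramsey number}

For fixed $H$, Versteegen \cite{Ver} proved a general logarithmic lower bound, and a polynomial one when $H$ is even-decomposable. Subpolynomial upper bounds were obtained for $K_4$ \cite{CH}, for $K_5$ \cite{BHZ,GXZ}, for $K_8$ \cite{Yip}, and very recently for all cliques by Zhang \cite{Zhang}. Complete bipartite graphs were studied by Boyadzhiyska, Das, Lesgourgues, and Petrova \cite{BDLP1} and by Das and Wu \cite{DW}.

The study of Hamilton cycles was begun by Boyadzhiyska, Das, Lesgourgues, and Petrova \cite{BDLP2}, who proved for even $n$ that
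\begin{equation}\label{eq:old}
\left(\frac{\sqrt2}{2}+o(1)\right)\sqrt n\le \ro(n,C_n)\le \frac{3\sqrt2}{2}\sqrt n.
\end{equation}
These bounds differ by a factor of $3$. The colouring below follows their algebraic construction for the upper bound. We include the proof because the exact number of colours matters to us. Write
\[
\rho(n)=\min_{t\ge 0}\left(2^t-1+\left\lceil\frac{n-1}{2^t}\right\rceil\right),
\]
where $t$ ranges over the non-negative integers.

\begin{proposition}\label{prop:upper}
Let $n\ge4$ be even. Then $\ro(n,C_n)\le\rho(n)$.
\end{proposition}

\begin{proof}
Fix $t$ and let $m=\lceil (n-1)/2^t\rceil$. Choose a vertex $v_0$ and label the other vertices with distinct elements of $\F^t\times[m]$. The edge between $(a,i)$ and $(b,j)$ gets the colour $a+b\in\F^t$. The edge between $v_0$ and $(a,i)$ gets the colour $0\in\F^t$ if $i=1$, and a new colour $c_i$ otherwise. This uses at most $2^t+m-1$ colours.

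Suppose a Hamilton cycle uses every colour an even number of times, and let $(a,i)$ and $(b,j)$ be the neighbours of $v_0$ on it. The new colours force $i=j$, so $a\ne b$. But the colours from $\F^t$ on the cycle sum to $a+b\neq0$, a contradiction.
\end{proof}

Das and Wu \cite{DW} continued this line of work, and also considered the Hamilton path $P_n$, which has an even number of edges when $n$ is odd. They noted that the lower bound in \eqref{eq:old} carries over to give $\ro(n,P_n)=\Omega(\sqrt n)$, while the construction does not. The upper bound that they give for the unique-Ramsey number, where some colour must occur exactly once, implies $\ro(n,P_n)\le n/2+O(1)$. They asked for the order of growth of $\ro(n,P_n)$ \cite[Problem~5.5]{DW}.

\subsection{Our results}

Our main result closes the gap in \eqref{eq:old}. For large $n$, not even one colour can be saved in Proposition~\ref{prop:upper}.

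\begin{theorem}\label{thm:cycle}
Let $n$ be a sufficiently large even integer. Then $\ro(n,C_n)=\rho(n)$.
\end{theorem}

The answer thus depends on the position of $n$ between consecutive powers of $4$, and the limit points of $\ro(n,C_n)/\sqrt n$ fill the interval $[2,3\sqrt2/2]$.

Our second result raises the lower bound for Hamilton paths from $\sqrt n$ to $n^{1-o(1)}$. Removing one edge from the cycle therefore nearly squares the odd-Ramsey number.

\begin{theorem}\label{thm:path}
There is a constant $c>0$ such that, for all sufficiently large odd $n$,
\[
\frac{cn}{\log\log n}\le \ro(n,P_n)\le\frac{n+3}{2}.
\]
\end{theorem}

This determines the exponent in the question of Das and Wu. It falls short of a complete answer by the factor $\log\log n$, which we have not been able to remove.

Finally, we show that the order $\sqrt n$ is also lost as soon as the cycle is allowed to miss a vertex.

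\begin{theorem}\label{thm:almost}
There is a constant $C$ such that the following hold whenever $n-j\ge4$ is even.
\begin{enumerate}
\item For all $j\ge0$, we have $\ro(n,C_{n-j})\le 6(j+1)\,n^{1-1/(j+2)}$.
\item For $j=1$, we have $\ro(n,C_{n-1})=\Theta(n^{2/3})$.
\item For $C\log n\log\log n\le j\le n/4$, we have $\ro(n,C_{n-j})=\Theta(n)$.
\end{enumerate}
\end{theorem}

The bound in (i) is $o(n)$ for $j\le\log n/(2\log\log n)$, so the transition to linear growth occurs at $j=(\log n)^{1+o(1)}$.

All three lower bounds rest on one structural result. In any $r$-colouring of $K_n$ we can set aside $O(r)$ vertices so that, up to parity changes that we can make at will, the rest of the colouring has the form $z(x)+z(y)$, as in Proposition~\ref{prop:upper}.

\medskip
\textbf{Notation.} All colourings are edge-colourings. A subgraph is \emph{even-chromatic} if it contains an even number of edges of each colour. A \emph{cherry} is a path with two edges, and a \emph{linear forest} is a vertex-disjoint union of paths, each with at least one edge. We allow the empty linear forest. For subsets $A,B$ of a vector space, $A+B=\{a+b:a\in A,\ b\in B\}$. Logarithms are natural unless a base is shown.

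\medskip
\textbf{Organisation of the paper.} Section~\ref{sec:structure} contains the structural result. Theorems~\ref{thm:cycle}, \ref{thm:path} and~\ref{thm:almost} are proved in Sections~\ref{sec:cycle}, \ref{sec:path} and~\ref{sec:almost} respectively, and Section~\ref{sec:conclusion} lists some open problems.

\section{Switches and potentials}\label{sec:structure}

Throughout this section we fix an $r$-colouring of $K_n$ with $r\le n/100$, and write $V=V(K_n)$. For a subgraph $F$, let $\sigma(F)\in\F^r$ record the parity of the number of edges of each colour in $F$. Thus $F$ is even-chromatic exactly when $\sigma(F)=0$.

As in \cite{BDLP2,DW}, we use $4$-cycles as \emph{switches}. If $Q=abcda$ is a $4$-cycle, then the paths $abdc$ and $adbc$ have the same vertices and the same ends, and their symmetric difference is $Q$. Exchanging one for the other inside a longer path or cycle adds $\sigma(Q)$ to its parity vector.

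For $U\subseteq V$, let $W(U)$ be the span of the vectors $\sigma(Q)$ over all $4$-cycles $Q$ inside $U$. We first find a large set $U$ for which all of $W(U)$ can be realised by disjoint switches. The proof adapts the alternating-tree argument of Haxell \cite{Hax}. For related results on matroids, see Aharoni and Berger \cite{AB}.

\begin{lemma}\label{lem:switches}
There is a partition $V=S\sqcup U$ such that $w=\dim W(U)$ satisfies
\begin{equation}\label{eq:size}
|S|+7w\le 7r,
\end{equation}
and the following holds. For every $B\subseteq V$ with $|B|\le6$, there are $w$ vertex-disjoint $4$-cycles in $U\setminus B$ whose parity vectors form a basis of $W(U)$.
\end{lemma}

\begin{proof}
Choose $U$ to minimise $|V\setminus U|+7\dim W(U)$. Comparing $U$ with $V$ gives \eqref{eq:size}, and comparing it with its subsets gives
\begin{equation}\label{eq:robust}
\dim W(U\setminus X)\ge w-|X|/7\qquad\text{for all }X\subseteq V.
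\end{equation}
Call a family of vertex-disjoint $4$-cycles in $U\setminus B$ a \emph{packing} if their parity vectors are linearly independent, and write $\langle\cG\rangle$ for the span of the parity vectors of a family $\cG$. Let $m$ be the largest size of a packing, and suppose that $m<w$.

Consider sequences $(\cG;Q_1,\dots,Q_k)$ with $k\ge0$, where $\cG$ is a packing of size $m$ and each $Q_i$ is a $4$-cycle in $U\setminus B$. Let $\cT_i$ be the set of members of $\cG$ that meet $Q_i$, and put $\cT_{<i}=\bigcup_{j<i}\cT_j$. We require that for every $i$,
\begin{enumerate}[label=(\alph*)]
\item $Q_i$ is disjoint from $Q_1,\dots,Q_{i-1}$ and from all members of $\cT_{<i}$;
\item $\sigma(Q_i)\notin\langle\cG\setminus\cT_{<i}\rangle$;
\item $\cT_i\ne\emptyset$ if $i<k$.
\end{enumerate}
The sets $\cT_i$ are disjoint by (a), so $k\le m+1$. Choose a sequence for which $(|\cT_1|,\dots,|\cT_k|,\infty)$ is lexicographically smallest.

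Suppose first that no $\cT_i$ is empty, and let $t=\sum_i|\cT_i|\ge k$. Let $X$ consist of $B$ and the vertices of all the $Q_i$ and of all members of the $\cT_i$. Then $|X|\le6+3k+4t\le7t+6$, so \eqref{eq:robust} gives
\[
\dim W(U\setminus X)\ge w-t>m-t=\dim\langle\cG\setminus\cT_{<k+1}\rangle.
\]
Hence some $4$-cycle in $U\setminus X$ can be appended as $Q_{k+1}$, contradicting minimality.

So $k\ge1$ and $\cT_k=\emptyset$, which means that $Q_k$ is disjoint from all members of $\cG$. Since $\cG$ has maximum size, $\sigma(Q_k)=\sum_{Q\in\mathcal C}\sigma(Q)$ for some $\mathcal C\subseteq\cG$. By (b), $\mathcal C$ meets $\cT_j$ for some $j<k$. Take the least such $j$, pick $Q\in\mathcal C\cap\cT_j$, and let $\cG'$ be the packing obtained from $\cG$ by replacing $Q$ with $Q_k$. For $i\le j$ we have $\mathcal C\subseteq\cG\setminus\cT_{<i}$, and so $\langle\cG'\setminus\cT_{<i}\rangle=\langle\cG\setminus\cT_{<i}\rangle$. As $Q_k$ is disjoint from $Q_1,\dots,Q_j$, the sequence $(\cG';Q_1,\dots,Q_j)$ satisfies (a)--(c), with associated sets $\cT_1,\dots,\cT_{j-1},\cT_j\setminus\{Q\}$. This again contradicts minimality.
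\end{proof}

Fix $S$ and $U$ as in Lemma~\ref{lem:switches} and put $W=W(U)$. A family of $w$ cycles as in the lemma will be called a \emph{switching family}. We next describe the colouring of $U$ modulo $W$. With two colours, this corresponds to the relation of agreement between vertices used in \cite[Section~3.2]{DW}.

\begin{lemma}\label{lem:potential}
There are $\kappa\in\F^r/W$ and a function $z\colon U\to\F^r/W$ such that the values $\varphi(e)=(\sigma(e)+W)+\kappa$, defined for all $e\in E(K_n)$, satisfy
\[
\varphi(xy)=z(x)+z(y)\qquad\text{for all distinct }x,y\in U.
\]
Moreover, the sets $Z=z(U)$ and $\Phi=\varphi(E(K_n))$ satisfy $0\in Z$, $Z+Z\subseteq\Phi$ and $|\Phi|\le r$.
\end{lemma}

\begin{proof}
Two triangles in $U$ with a common edge differ by a $4$-cycle, so all triangles in $U$ have the same parity vector modulo $W$. Call it $\kappa$. Then $\varphi$ sums to zero on each triangle in $U$. Fix $u\in U$, and set $z(u)=0$ and $z(x)=\varphi(ux)$ for $x\ne u$. This gives the stated identity.

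The value $\varphi(e)$ depends only on the colour of $e$, so $|\Phi|\le r$. Since $|U|>r+1$, the function $z$ is not injective, and hence $0\in\Phi$. The identity now shows that $Z+Z\subseteq\Phi$.
\end{proof}

We call $z(x)$ the \emph{potential} of $x$. Set $z(v)=0$ for $v\in S$, and define the \emph{defect} of an edge by
\[
d(xy)=\varphi(xy)+z(x)+z(y).
\]
The defect $d(F)$ of a subgraph $F$ is the sum of the defects of its edges. Edges inside $U$ have defect zero. For $v\in S$, a \emph{cherry at $v$} is a path $xvy$ with $x,y\in U$. If such a cherry is monochromatic, then
\begin{equation}\label{eq:cherry}
d(xvy)=z(x)+z(y)\in Z+Z.
\end{equation}

The next lemma reduces our problems to covering $S$ by a linear forest with the right defect.

\begin{lemma}\label{lem:complete}
Let $\cG$ be a switching family, and let $F$ be a linear forest, vertex-disjoint from $\cG$, whose paths all have their ends in $U$. Let $T$ satisfy $V(F)\cup V(\cG)\subseteq T\subseteq V(F)\cup U$ and $|T|\ge4$.
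\begin{enumerate}
\item If $|T|$ is even and $d(F)=0$, then there is an even-chromatic cycle with vertex set $T$.
\item Let $a,b\in (T\cap U)\setminus V(\cG)$ be distinct, where $a$ lies in at most one edge of $F$ and $b$ lies in none. If $|T|$ is odd and $d(F)=z(a)+z(b)$, then there is an even-chromatic path with vertex set $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $T$ into the paths of $F$, one of the two paths of each switch in $\cG$, and single vertices. All of these pieces have their ends in $U$, so we can join them by edges of defect zero. In (i) we join them into a cycle $J$, and in (ii) into a path $J$ from $a$ to $b$.

Since $J$ has an even number of edges, $\sigma(J)+W=\sum_{e\in E(J)}\varphi(e)$. The potentials of vertices of degree two cancel, so this sum equals $d(F)$ in (i) and $d(F)+z(a)+z(b)$ in (ii). In both cases $\sigma(J)\in W$. Applying a suitable set of the switches makes the parity vector zero.
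\end{proof}

\section{Odd-Ramsey numbers of Hamilton cycles}\label{sec:cycle}

In this section we prove Theorem~\ref{thm:cycle}. The idea is to show that a colouring with too few colours and no even-chromatic Hamilton cycle must resemble the one in Proposition~\ref{prop:upper}. We first find a vertex $v_0$ whose edges nearly all have different defects. This forces $Z+Z$ to be a subspace. The vertex $v_0$ can then cancel so many different defects that every other vertex of $S$ must behave like a vertex of $U$, and an exact count finishes the proof.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
Let $r=\rho(n)-1$. By Proposition~\ref{prop:upper}, it suffices to derive a contradiction from an $r$-colouring of $K_n$ with no even-chromatic Hamilton cycle. The definition of $\rho(n)$ gives $r+1-q<(n-1)/q$ for every power of two $q$, that is,
\begin{equation}\label{eq:power}
q(r+1-q)\le n-2.
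\end{equation}
Taking $q$ between $(r+1)/3$ and $2(r+1)/3$ shows that
\begin{equation}\label{eq:nr}
n>2r^2/9.
\end{equation}
Also $r\ge2\sqrt{n-1}-2$, so $r$ is large and $r\le n/100$. We use the notation of Section~\ref{sec:structure}. By \eqref{eq:nr}, after excluding any $O(r)$ vertices we can still find, for each $v\in S$, three vertices of $U$ joined to $v$ in the same colour.

\step{Step 1: A vertex with distinct defects}
Fix a switching family. For each $v\in S$ in turn, try to choose a cherry at $v$ of defect zero that avoids the switching family and the earlier cherries. By Lemma~\ref{lem:complete}(i), this must fail at some vertex $v_0$. Let $U_0$ be the set of vertices of $U$ that are unused at that moment. By \eqref{eq:size},
\[
|U_0|\ge n-3|S|-4w\ge n-21r.
\]
The function
\[
g\colon U\to\Phi+Z,\qquad g(x)=d(v_0x)=\varphi(v_0x)+z(x)
\]
is injective on $U_0$, and therefore
\begin{equation}\label{eq:many}
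|\Phi+Z|\ge n-21r.
\end{equation}

\step{Step 2: The set $Z+Z$ is a subspace}
From \eqref{eq:nr} and \eqref{eq:many} we get $|Z|\ge(n-21r)/r\ge r/5$. Pl\"unnecke's inequality (see \cite[Chapter~6]{TV}) gives $|Z+Z+Z|\le|Z+Z|^3/|Z|^2$, which is at most $25r$. Splitting $\Phi$ into $Z+Z$ and the rest, we obtain
\[
n-21r\le|\Phi+Z|\le25r+(r-|Z+Z|)\,|Z|.
\]
If $|Z+Z|\ge\frac32|Z|$, then the last product is at most $r^2/6$, which contradicts \eqref{eq:nr}. Hence $|Z+Z|<\frac32|Z|$.

A classical argument of Freiman now applies. For $a=z_1+z_2$ with $z_1,z_2\in Z$, we have
\[
|Z\cap(Z+a)|=|(Z+z_1)\cap(Z+z_2)|\ge2|Z|-|Z+Z|>|Z|/2.
\]
So for all $a,b\in Z+Z$ the sets $Z+a$ and $Z+b$ intersect, and $a+b\in Z+Z$. Thus $L=Z+Z$ is a subspace, and $Z\subseteq L\subseteq\Phi$.

Let $q=|L|\ge r/5$, and let $m$ be the number of cosets of $L$ that meet $\Phi$. In what follows, a \emph{coset} means one of these. We have $m-1\le|\Phi\setminus L|\le r-q$, so \eqref{eq:power} and \eqref{eq:many} give
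\begin{equation}\label{eq:chain}
n-21r\le|\Phi+L|=qm\le q(r+1-q)\le n-2.
\end{equation}
Since $21r\le105q$, this has two consequences.
\begin{enumerate}[label=(\alph*)]
\item The set $g(U_0)$ misses at most $21r\le105q$ elements of $\Phi+L$.
\item We have $|\Phi\setminus L|\le (m-1)+105$. Hence any $k$ cosets other than $L$ together contain at most $k+105$ elements of $\Phi$.
\end{enumerate}

\step{Step 3: Cherries at the other vertices of $S$}
We claim that for all $v\in S\setminus\{v_0\}$ and $x,y\in U$,
\begin{equation}\label{eq:rigid}
\varphi(vx)+\varphi(vy)\in L\quad\Longrightarrow\quad d(vx)=d(vy).
\end{equation}
If not, then the cherry $xvy$ has a non-zero defect $h\in L$. Take a switching family avoiding $x$ and $y$, and three vertices of $U$ outside it that are joined to $v$ in the same colour. These span three cherries at $v$, whose defects lie in $L$ and sum to zero. They cannot all equal $h$, so there are two cherries $K,K'$ at $v$ that avoid the switching family and have different defects in $L$.

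Choose a monochromatic cherry at each vertex of $S\setminus\{v,v_0\}$, so that these are disjoint from each other, from $K\cup K'$ and from the switching family. Their defects lie in $L$ by \eqref{eq:cherry}. Together with one of $K$ and $K'$, they form a linear forest with a non-zero defect $h'\in L$.

This forest and the switching family use at most $2|S|+4w\le14r$ vertices of $U$. By (a), the values of $g$ on the unused vertices miss at most $35r$ elements of $\Phi+L$, which is less than half of them. So there are unused $x',y'\in U$ with $g(x')+g(y')=h'$. Adding the cherry $x'v_0y'$ gives a linear forest of defect zero that covers $S$, and Lemma~\ref{lem:complete}(i) gives an even-chromatic Hamilton cycle. This proves \eqref{eq:rigid}.

In particular, every monochromatic cherry at a vertex of $S\setminus\{v_0\}$ has defect zero. This leads to the following observation.

\begin{observation}\label{obs:short}
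No path of defect zero has both ends in $U$, passes through $v_0$, and has at most six vertices in $U$. The same holds for a disjoint union of such a path and a cherry at another vertex of $S$, if the total defect is zero and the union has at most six vertices in $U$.
\end{observation}

Indeed, given such a path or union, we could take a switching family avoiding it, cover the rest of $S$ greedily by disjoint monochromatic cherries, and apply Lemma~\ref{lem:complete}(i). Applied to cherries at $v_0$, the observation shows that $g$ is injective on the whole of $U$.

\step{Step 4: The other vertices of $S$ have edges with values in $L$}
We claim that each $v\in S\setminus\{v_0\}$ has at least two neighbours $x\in U$ with $\varphi(vx)\in L$. Suppose that $v$ has at most one.

For a fixed $\gamma\in\Phi$, the vertices $x\in U$ with $\varphi(vx)=\gamma$ all have the same potential, by \eqref{eq:rigid}. As $g$ is injective, they have distinct values $\varphi(v_0x)$, so there are at most $r$ of them.

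Call a coset \emph{rich} if at least $9q/10$ of its elements lie in $g(U)$. By (a), at most $1050$ cosets are not rich. If the values $\varphi(vx)$ with $x\in U$ met at most one rich coset other than $L$, then (b) would leave at most $1051+105$ such values outside $L$. This would give $|U|\le1156r+1$, contradicting \eqref{eq:nr}.

So there are $x,y\in U$ such that $d(vx)$ and $d(vy)$ lie in distinct rich cosets $L_1$ and $L_2$. Translation by $h=d(xvy)$ maps $L_1$ onto $L_2$, so at least $4q/5$ elements $a\in L_1$ have both $a$ and $a+h$ in $g(U)$. We can therefore choose $x',y'\in U\setminus\{x,y\}$ with $g(x')+g(y')=h$. The cherries $x'v_0y'$ and $xvy$ contradict Observation~\ref{obs:short}, which proves the claim.

\step{Step 5: The final count}
For $v\in S\setminus\{v_0\}$, define
\[
g(v)=d(v_0v)+d(vx)=\varphi(v_0v)+\varphi(vx)+z(x),
\]
where $x\in U$ is any vertex with $\varphi(vx)\in L$. By \eqref{eq:rigid} the choice of $x$ does not matter, and $g(v)\in\Phi+L$.

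Now $g$ maps the $n-1$ vertices other than $v_0$ into $\Phi+L$, which has at most $n-2$ elements by \eqref{eq:chain}. Hence $g(u)=g(u')$ for some distinct $u,u'$. Start with the path $uv_0u'$. At each end that lies in $S$, extend it by an edge to $U$ whose $\varphi$-value lies in $L$. Step~4 allows us to keep the vertices distinct. The resulting path has both ends in $U$ and has defect $g(u)+g(u')=0$. This contradicts Observation~\ref{obs:short} and completes the proof.
\end{proof}

\section{Odd-Ramsey numbers of Hamilton paths}\label{sec:path}

We now prove Theorem~\ref{thm:path}. By Lemma~\ref{lem:complete}(ii), the ends of a Hamilton path can cancel one defect of the form $z(a)+z(b)$. A chain of monochromatic cherries has a defect of this form, however long it is. We therefore cover as much of $S$ as possible with total defect zero, and then link the remaining vertices of $S$ into a single chain.

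Fix an $r$-colouring of $K_n$ with $r\le n/100$, keep the notation of Section~\ref{sec:structure}, and fix a switching family $\cG$. Call a linear forest \emph{neutral} if it avoids $\cG$, all its edges join $S$ to $U$, all its paths have their ends in $U$, and its defect is zero. Let $F$ be a neutral forest with as many edges as possible, and put
\[
R=S\setminus V(F),\qquad s=|R|,\qquad U_1=U\setminus\big(V(F)\cup V(\cG)\big).
\]
Then $|U_1|\ge n-3|S|-4w\ge n-21r$, and by the choice of $F$,
\begin{equation}\label{eq:noneutral}
\text{there is no non-empty neutral forest inside }R\cup U_1.
\end{equation}

A \emph{ring} is a cycle $x_1v_1x_2v_2\ldots x_kv_kx_1$ with $k\ge2$, $x_i\in U_1$ and $v_i\in R$, in which the cherry at each $v_i$ is monochromatic. By \eqref{eq:cherry}, a ring has defect zero. It is not a linear forest, so \eqref{eq:noneutral} does not exclude it, but rings are easy to destroy.

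\begin{lemma}\label{lem:rings}
There is a set $U_2\subseteq U_1$ with $|U_2|\ge n-23r$ such that $R\cup U_2$ contains no ring.
\end{lemma}

\begin{proof}
Take a maximal family of rings, no two of which share a vertex of $U_1$. In each ring, mark the cherries at all but one of its vertices in $R$.

Suppose two marked cherries have the same defect. If their centres differ, then their union is a neutral forest, because they are either disjoint or contained in a common subpath of a ring. If they have the same centre, then they belong to different rings. Deleting the first cherry from its ring and adding the second then gives a neutral forest with two paths. Both cases contradict \eqref{eq:noneutral}.

So the marked cherries have distinct defects, which lie in $\Phi$, and there are at most $r$ of them. The rings in the family therefore cover at most $2r$ vertices of $U_1$. Let $U_2$ consist of the others.
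\end{proof}

To bound $s$ we use the following theorem. A cycle is \emph{rainbow} if its edges have distinct colours.

\begin{theorem}[Alon, Buci\'c, Sauermann, Zakharov, and Zamir \cite{ABSZZ}]\label{thm:rainbow}
There is a constant $C_0$ such that every properly edge-coloured graph with $n\ge3$ vertices and at least $C_0n\log n\log\log n$ edges contains a rainbow cycle.
\end{theorem}

\begin{lemma}\label{lem:few}
We have $s\le3C_0\log n\log\log n$.
\end{lemma}

\begin{proof}
For each $v\in R$, pair up vertices of $U_2$ that are joined to $v$ in the same colour. This gives a matching $M_v$ with at least $(|U_2|-r)/2\ge n/3$ edges. An edge lying in two of these matchings would give a ring with $k=2$. So their union is a simple graph with at least $sn/3$ edges, properly coloured by the elements of $R$. A rainbow cycle in it would also give a ring, and the bound follows from Theorem~\ref{thm:rainbow}.
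\end{proof}

A chain that has reached $x$ can be continued through $v\in R$ unless the colour of $vx$ occurs on no other available edge at $v$. The next lemma will limit how often this happens.

\begin{lemma}\label{lem:stars}
Suppose that $s\ge1$ and $2s^4\le r$. Let $E$ be a set of edges between $R$ and $U_1$ such that each vertex of $U_1$ lies in at most one of them, and the edges of $E$ at each $v\in R$ have distinct colours. Then $|E|\le r+200r\lceil\log_2s\rceil$.
\end{lemma}

\begin{proof}
Each $v\in R$ has degree at most $r$ in $E$, and the vertices of degree at most $r/s$ account for at most $r$ edges. If the bound fails, then there are $D>0$ and a set $A\subseteq R$ of vertices with degrees in $(D,2D]$ such that the set $E_A$ of edges of $E$ at $A$ has $|E_A|\ge200r$.

Pair up edges of $E_A$ that have the same colour, leaving at most $r$ edges unpaired. Represent each pair $\{vx,v'x'\}$ by an edge $vv'$ of a multigraph $\Gamma$ on $A$. Here $v\ne v'$, and we give this edge the \emph{label}
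\[
d(vx)+d(v'x')=z(x)+z(x')\in\Phi.
\]
A $2$-regular subgraph of $\Gamma$ corresponds to a set of vertex-disjoint cherries, whose total defect is the sum of its labels. So \eqref{eq:noneutral} implies that
\begin{equation}\label{eq:labels}
\text{in every non-empty $2$-regular subgraph of $\Gamma$, some label occurs an odd number of times.}
\end{equation}
In particular, parallel edges have different labels.

As long as possible, remove from $\Gamma$ two disjoint edges with the same label. By \eqref{eq:labels}, no two of these steps involve the same four vertices, so at most $2s^4\le r$ edges are removed. Afterwards the edges of each label form a star or a triangle. Now remove all edges whose label occurs fewer than $40$ times. What is left is a union of stars, each with a single label and at least $40$ edges, and the number of remaining edges is at least
\[
\frac{|E_A|-r}{2}-r-40r\ge\frac{|E_A|}{4}>\frac{D|A|}{4}.
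\]
Since $\Gamma$ has maximum degree at most $2D$, these stars have more than $|A|/8$ different centres.

Choose one star at each centre and direct its edges away from the centre. This gives more than $5|A|$ arcs. A random bipartition shows that there is a partition $A=A_1\sqcup A_2$ with more than $|A|$ arcs from $A_1$ to $A_2$. The underlying edges of these arcs contain a cycle. Each edge of this cycle has exactly one end in $A_1$, and the two edges at each such end have the same label. This contradicts \eqref{eq:labels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
For the upper bound we use the colouring of Boyadzhiyska, Das, Lesgourgues, and Petrova, as adapted to paths in \cite{DW}. Partition the vertices into $V_1$ and $V_2$ with $|V_1|=(n+1)/2$. Give each $v\in V_1$ its own colour on all edges from $v$ to $V_2$, and use one further colour for the edges inside the parts. If a Hamilton path has an edge inside $V_1$, then a maximal subpath in $V_1$ containing that edge has an end with exactly one path edge to $V_2$. Otherwise the Hamilton path alternates between the parts, and its own ends have this property. In both cases some colour occurs exactly once.

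For the lower bound, let $r=\lfloor cn/\log\log n\rfloor$ for a small constant $c>0$, and consider any $r$-colouring of $K_n$. Define $F$, $R$ and $U_2$ as above. By Lemma~\ref{lem:few}, we have $2s^4\le r$ for large $n$.

Starting from $U_2$, repeatedly delete a vertex $x$ if either
\begin{enumerate}
\item no other remaining vertex has potential $z(x)$, or
\item for some $v\in R$, no other remaining vertex is joined to $v$ in the colour of $vx$.
\end{enumerate}
There are at most $|Z|\le r$ deletions of the first kind. For each deletion of the second kind, record one such edge $vx$. After the deletion, its colour no longer occurs between $v$ and the remaining vertices. The recorded edges therefore satisfy the hypotheses of Lemma~\ref{lem:stars}, and there are $O(r\log\log n)$ of them. If $c$ is small enough, the process stops at a non-empty set $U_3\subseteq U_2$.

Write $R=\{v_1,\dots,v_s\}$ and pick $x_0\in U_3$. For $i=1,\dots,s$, choose $x_i\in U_3\setminus\{x_{i-1}\}$ so that the cherry $x_{i-1}v_ix_i$ is monochromatic. This is possible because (ii) no longer applies. A first repetition among the $x_i$ would give a ring, so
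\[
P=x_0v_1x_1v_2\ldots v_sx_s
\]
is a path, and $d(P)=z(x_0)+z(x_s)$ by \eqref{eq:cherry}.

Since (i) no longer applies, there is $b\in U_3\setminus\{x_s\}$ with $z(b)=z(x_s)$. The vertex $b$ does not lie on $P$, as otherwise the subpath from $b$ to $x_s$ would contradict \eqref{eq:noneutral}. The edges of $F$ and $P$ form a linear forest that covers $S$ and has defect $z(x_0)+z(b)$. Lemma~\ref{lem:complete}(ii), with $a=x_0$ and $T=V$, now gives an even-chromatic Hamilton path.
\end{proof}

\section{Odd-Ramsey numbers of almost spanning cycles}\label{sec:almost}

A cycle that misses a vertex can avoid the vertex $v_0$ of Proposition~\ref{prop:upper}. For the upper bound in Theorem~\ref{thm:almost} we use $j+1$ such vertices, arranged so that their defects cannot cancel. For the lower bounds we leave the set $R$ from Section~\ref{sec:path} out of the cycle.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
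(i) Let $k=j+1$, let $q=2^t$ be the largest power of two not exceeding $n^{1/(k+1)}$, and let $m=\lceil n/q^k\rceil$. Choose vertices $v_1,\dots,v_k$, and label the others with distinct elements $(a,h)$ of $(\F^t)^k\times[m]$. The edge between $(a,h)$ and $(a',h')$ gets the colour $a+a'$. The edge between $v_i$ and $(a,h)$ gets a new colour that records $i$, $h$, and all of the $k$ blocks of $a$ except the $i$th. Each edge $v_iv_{i'}$ gets a colour of its own. The number of colours is at most
\[
q^k+kq^{k-1}m+\binom k2\le6k\,n^{k/(k+1)}.
\]
An even-chromatic cycle of length $n-j$ would contain at least one $v_i$ and no edge $v_iv_{i'}$. For each $v_i$ on it, the two edges at $v_i$ have the same colour, so the labels of its two neighbours differ precisely in the $i$th block. The colours from $(\F^t)^k$ on the cycle sum to the sum of these differences. This is non-zero, a contradiction.

\smallskip
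For the lower bounds in (ii) and (iii), let $n$ be large, take an $r$-colouring with $r\le n/100$, and define $F$, $R$ and $U_1$ as in Section~\ref{sec:path}. If $|R|\le j\le n/4$, then we remove $R$ and $j-|R|$ vertices of $U_1$ from $V$, and Lemma~\ref{lem:complete}(i) gives an even-chromatic cycle on the remaining $n-j$ vertices. So it suffices to show that $|R|\le j$.

\smallskip
(ii) The upper bound follows from (i). Suppose that $r\le n^{2/3}/3$ and that $R$ contains distinct vertices $v$ and $v'$. Split $U_1$ into two parts of size at least $n/3$. In these we find disjoint sets $A$ and $A'$, each of size at least $n/(3r)\ge n^{1/3}$, such that $A$ is joined to $v$ in one colour and $A'$ is joined to $v'$ in one colour. Since $|A||A'|>r\ge|Z+Z|$, there are distinct pairs $(x,x'),(y,y')\in A\times A'$ with
\[
z(x)+z(x')=z(y)+z(y').
\]
Take the cherry $xvy$ if $x\ne y$, and the cherry $x'v'y'$ if $x'\ne y'$. These form a non-empty neutral forest, contradicting \eqref{eq:noneutral}. Hence $|R|\le1$.

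\smallskip
(iii) With $C=3C_0$, Lemma~\ref{lem:few} gives $|R|\le j$ whenever $r\le n/100$. For the upper bound, let $\ell=n-j\ge3n/4$ and use the colouring from the proof of Theorem~\ref{thm:path} with $|V_2|=\ell/2-1$. It has at most $n$ colours. Since $|V_1|<\ell$, a cycle of length $\ell$ meets $V_2$. It also has more than half of its vertices in $V_1$, so it contains an edge inside $V_1$. As before, some colour then occurs exactly once.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have determined $\ro(n,C_n)$ exactly for large $n$, and $\ro(n,P_n)$ up to a factor of order $\log\log n$. We close with the questions that our arguments leave open.

\medskip
\textbf{Closing the gap for Hamilton paths}

The factor $\log\log n$ in Theorem~\ref{thm:path} is lost in a single place, namely where the proof of Lemma~\ref{lem:stars} passes to vertices of comparable degree. We expect the true order to be linear, and we know of no colouring that improves on our upper bound.

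\begin{problem}
Is $\ro(n,P_n)=\Theta(n)$ for odd $n$? Is it equal to $(n+3)/2$ when $n$ is large?
\end{problem}

A positive answer to the second question would also determine the unique-Ramsey number of $P_n$ for large odd $n$, which is part of \cite[Problem~5.4]{DW}.

\medskip
\textbf{Cycles that miss a bounded number of vertices}

The exponent in Theorem~\ref{thm:almost}(i) is sharp for $j=0$ and $j=1$. Our argument for $j=1$ uses the bound $|Z+Z|\le r$. For larger $j$ it would need a similar bound on sums of $j+1$ potentials, and such a bound does not hold in general.

\begin{problem}
Let $j\ge2$ be fixed and let $n-j$ be even. Is $\ro(n,C_{n-j})=\Theta\big(n^{1-1/(j+2)}\big)$?
\end{problem}

\medskip
\textbf{Small cases}

The proof of Theorem~\ref{thm:cycle} needs $n$ to be large, although the formula also gives the correct value $\ro(4,C_4)=3$.

\begin{problem}
Does $\ro(n,C_n)=\rho(n)$ hold for every even $n\ge4$?
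\end{problem}

\end{document}
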